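\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Change of entropy for the one-dimensional ballistic heat equation:\\
Exact $H$ theorems for an arbitrary initial perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact entropy balance is derived for ballistic heat transport in a harmonic chain. The entropy considered is the Gibbs entropy of a block of $n$ consecutive velocities and bond deformations, which in the continuum limit is the logarithm of a Toeplitz determinant. For every even $n$ its production is shown to be an explicit sum of nonnegative terms, whatever the shape and amplitude of the initial temperature profile. For every odd $n$ monotonic growth fails for every nonuniform periodic profile. The entropies known from classical and extended irreversible thermodynamics are the case $n=1$ and the quadratic approximation of the case $n=2$. The approach to equilibrium is calculated with exact coefficients. It follows the law $1/t$ for periodic profiles and $(\ln t)/t$ for a localized heat pulse. The entropy increase per particle vanishes as $n\to\infty$, which reconciles it with the reversibility of the lattice dynamics. The monotonicity extends to the von Neumann entropy of even blocks in chains of free fermions and bosons.
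\end{abstract}

\maketitle

\section{Introduction}

Heat in a harmonic crystal is carried by waves that never scatter. For the one-dimensional chain the motion has been known exactly since Schr\"odinger \cite{Schroedinger}, and the large-scale transport of energy is free streaming of phonons \cite{Dobrushin}. Krivtsov \cite{Krivtsov} showed that the temperature after an instantaneous perturbation obeys a closed equation, the ballistic heat equation. Its solutions relax to equilibrium although there are no collisions. One may therefore ask which entropy, if any, increases during the relaxation.

Sokolov, Krivtsov, M\"uller, and Vilchevskaya \cite{Sokolov} studied this question by means of classical irreversible thermodynamics (CIT) and extended irreversible thermodynamics (EIT) \cite{Jou}. They proposed a Gibbs relation containing the heat flux and integrated it for a sinusoidal perturbation, to second order in the amplitude. The CIT entropy was found to oscillate, whereas the EIT entropy grew monotonically and reached its limit as $1/t$. Their Gibbs relation is not an exact differential (see Sec.~\ref{sec:two}), so it gives no function of state at finite amplitude. Its connection with the statistical entropy of the chain was also left open.

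Statistical entropies of collisionless systems need not be monotonic. Huerta and Robertson \cite{Huerta,Robertson} calculated the Gibbs entropy of a finite segment of an infinite harmonic chain from its covariance matrix and found that it can oscillate. Miller and Larson \cite{Miller} obtained the maximal entropy of a chain with given energy and heat flux; we show below that it also oscillates under ballistic evolution. In a freely expanding ideal gas the Boltzmann entropy oscillates or grows monotonically, depending on the choice of macroscopic variables \cite{Chakraborti}; the quantum gas is treated in Ref.~\cite{Pandey}. An exact $H$ theorem is known for the two-velocity random walk behind the telegraph equation \cite{Camacho}. Equations of the ballistic type correspond to such a walk with a reversal rate proportional to $1/t$ \cite{Garra}. These two facts together yield an entropy that depends on temperature and heat flux. They do not address longer blocks, whose state contains further correlations.

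The purpose of this paper is to prove an $H$ theorem for the Gibbs entropy of a block of any number $N$ of particles and $N$ bonds, for an arbitrary initial profile in the continuum limit. The main result is the local balance, Eqs.~\eqref{balance} and \eqref{production}. Its case $N=1$ is the two-velocity entropy just mentioned. To our knowledge the balance is new for all $N\ge2$. We also show that the equal number of particles and bonds is necessary, and we find the rate of relaxation.

\section{Model of heat conduction}

\paragraph{The ballistic heat equation.}
We use units in which Boltzmann's constant and the speed of sound $c$ equal one. Heat flux and total entropy are divided by the number density of particles. The temperature $T$ and the heat flux $h$ satisfy \cite{Krivtsov,Sokolov}
\begin{equation}\label{bhe}
\dot T+h'=0,\qquad \dot h+\frac ht+T'=0,\qquad T|_{t=0}=\theta_0(x),\qquad h|_{t=0}=0,
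\end{equation}
where the dot and the prime stand for $\partial_t$ and $\partial_x$. Elimination of $h$ gives $\ddot T+\dot T/t=T''$.

The profile $\theta_0$ is assumed to be continuously differentiable, with $0<\theta_-\le\theta_0\le\theta_+$. No smallness is assumed. When total entropies are considered we write $\theta_0=T_0+\vartheta$ and treat two adiabatically closed systems. In the \emph{periodic} case $\vartheta$ has period $L$ and zero mean, and $\int\dd x$ is taken over a period. In the \emph{localized} case $\vartheta$ has compact support, and $\int\dd x$ is taken over the line.

Let $p$ be the phonon wave number and $v=\cos p$ the group velocity. We put
\begin{equation}\label{moments}
f=\theta_0(x-vt),\qquad
\av{\,\cdot\,}=\frac1{2\pi}\int_{-\pi}^{\pi}(\,\cdot\,)\,\dd p,\qquad
\mu_r(x,t)=\av{f\cos rp}.
\end{equation}
For functions of $v$ the average is $\pi^{-1}\int_{-1}^1(\,\cdot\,)(1-v^2)^{-1/2}\dd v$. The solution of Eq.~\eqref{bhe} is $T=\mu_0$, $h=\mu_1$. A Fourier component $e^{ikx}$ of $\theta_0$ contributes $(-i)^rJ_r(kt)e^{ikx}$ to $\mu_r$, where $J_r$ is the Bessel function.

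\paragraph{The entropy of a block.}
Consider a chain with displacements $q_i$, particle mass $m$, stiffness $C$, and spacing $a$. In Schr\"odinger's variables
\begin{equation}\label{xi}
\xi_{2i}=\sqrt m\,\dot q_i,\qquad \xi_{2i+1}=\sqrt C\,(q_i-q_{i+1})
\end{equation}
the equations of motion read $\dot\xi_j=\omega_e(\xi_{j-1}-\xi_{j+1})$, where $\omega_e=\sqrt{C/m}$ and $\omega_ea=c=1$. The variable $\xi_j$ is located at $x_j=ja/2$.

Let the $\xi_j(0)$ be independent centered Gaussian variables with variances $[1+\eta(-1)^j]\,\theta_0(x_j)$. The value $\eta=0$ corresponds to local equilibrium. The value $\eta=1$ corresponds to random velocities and zero displacements, as in Ref.~\cite{Sokolov}; then $\theta_0$ is the temperature after the fast equipartition of energy. In both cases, for $t>0$ and $a\to0$, the covariance matrix of $n$ consecutive variables near the point $x$ tends to (see Appendix)
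\begin{equation}\label{Theta}
\Theta_n(x,t)=\big(\mu_{j-j'}(x,t)\big)_{j,j'=0}^{n-1}.
\end{equation}
The eigenvalues of $\Theta_n$ lie in $[\theta_-,\theta_+]$. The Gibbs entropy of the Gaussian block is $\frac12\ln\det(2\pi e\,\Theta_n)$, and there are two variables per particle. Up to a constant, the entropy per particle and the total entropy are therefore
\begin{equation}\label{sn}
s_n=\frac1n\ln\det\Theta_n,\qquad S_n(t)=\int(s_n-\ln T_0)\,\dd x .
\end{equation}
For non-Gaussian initial data, $s_n$ is the largest entropy compatible with the covariances \eqref{Theta}.

\section{Entropy inequality for the ballistic heat equation}\label{sec:main}

Fix $N\ge1$ and put $n=2N$, $d=2N-1$. We factorize $\det\Theta_{2N}$ into two Hankel determinants and differentiate them along the characteristics. The tools are classical in the theory of orthogonal polynomials \cite{Szego,Brezinski}, and the identities needed are proved here.

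\subsection{Factorization}

In place of $\mu_0,\dots,\mu_d$ we use their linear combinations
\begin{equation}\label{b}
b_\nu=\av{(1+v)^\nu(1-v)^{d-\nu}f},\qquad \nu=0,\dots,d.
\end{equation}
For $\nu\ge0$ and $\nu+2M-2\le d$ let
\begin{equation}
H_M^\nu=(b_{\nu+i+j})_{i,j=0}^{M-1},\qquad \Delta_M^\nu=\det H_M^\nu,
\end{equation}
and let $\Delta_0^\nu=1$. With $y=(1+v)/(1-v)$, the matrix $H_M^\nu$ is the Gram matrix of $1,y,\dots,y^{M-1}$ for the positive weight $y^\nu(1-v)^df$. Hence $\Delta_M^\nu>0$. We define
\begin{equation}\label{EF}
E_l=\Delta_{N-l}^{\,l},\qquad F_l=\Delta_{N-l}^{\,l+1}\quad(0\le l\le N),\qquad
g_l=\ln\frac{F_l\,E_{l+1}}{E_l\,F_{l+1}}\quad(0\le l<N).
\end{equation}
In particular $E_N=F_N=1$. All these quantities are functions of the state $\Theta_{2N}$ of the block.

The matrix $\Theta_{2N}$ is the Gram matrix of the functions $e^{i(j-d/2)p}$, $j=0,\dots,d$, for the weight $f$. The same space has the basis $\cos^j(p/2)\sin^{d-j}(p/2)$, $j=0,\dots,d$. Since $f$ is even in $p$, the scalar product of the elements $j$ and $j'$ of the new basis is zero when $j+j'$ is odd. When $j+j'$ is even it equals $2^{-d}b_{(j+j')/2}$. The even indices thus give the matrix $2^{-d}H_N^0$, and the odd indices give $2^{-d}H_N^1$. The change of basis does not depend on $f$, so
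\begin{equation}\label{factor}
2Ns_{2N}=\ln(E_0F_0)+\text{const}.
\end{equation}

\subsection{Evolution of the determinants}

Let $D_\pm=t(\partial_t\pm\partial_x)$. From Eq.~\eqref{moments} we have $D_-f=(1+v)\,\partial_vf$. Therefore
\[
D_-b_\nu=\frac1\pi\int_{-1}^1(1+v)^{\nu+1/2}(1-v)^{d-\nu-1/2}\,\partial_vf\,\dd v .
\]
For $0\le\nu\le d-1$ both exponents are positive, and integration by parts gives
\begin{equation}\label{Db}
D_-b_\nu=\big(d-\nu-\tfrac12\big)b_{\nu+1}-\big(\nu+\tfrac12\big)b_\nu .
\end{equation}

Suppose that $\nu+2M-1\le d$, and let $W=(H_M^\nu)^{-1}$. By the definition of the inverse matrix,
\begin{equation}\label{rows}
\sum_jW_{ij}b_{\nu+i+j}=1,\qquad
\sum_jW_{ij}b_{\nu+i+j+1}=\delta_{i,M-1}B_M^\nu,\qquad
B_M^\nu=\sum_jW_{M-1,j}\,b_{\nu+M+j}.
\end{equation}
We substitute Eq.~\eqref{Db} into $D_-\ln\Delta_M^\nu=\sum_{i,j}W_{ij}D_-b_{\nu+i+j}$. Because $W$ is symmetric, $i+j$ may be replaced by $2i$ in the numerical coefficients. Equation \eqref{rows} then yields
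\begin{equation}\label{DDelta}
D_-\ln\Delta_M^\nu=\big(d-\nu-2M+\tfrac32\big)B_M^\nu-M\big(\nu+M-\tfrac12\big).
\end{equation}
This also holds for $M=0$ if we set $B_0^\nu=0$.

Next we need a recursion for $B_M^\nu$. Define a linear functional on polynomials by $\mathcal L[y^\nu]=b_\nu$. Let $P_M^\nu(y)$ be the monic polynomial of degree $M$ such that $\mathcal L[y^{\nu+i}P_M^\nu]=0$ for $0\le i<M$. It exists and is unique because $\Delta_M^\nu\neq0$. Solving the linear system for its coefficients gives
\begin{equation}\label{P}
P_M^\nu(y)=y^M-B_M^\nu\,y^{M-1}+\dots,\qquad
P_M^\nu(0)=(-1)^M\Delta_M^{\nu+1}/\Delta_M^\nu .
\end{equation}
For $M\ge1$ the polynomial $U=P_M^\nu-yP_{M-1}^{\nu+2}$ has degree at most $M-1$. It satisfies $\mathcal L[y^{\nu+i}U]=0$ for $1\le i<M$. Since $\Delta_{M-1}^{\nu+1}\ne0$, it follows that $U=-\lambda P_{M-1}^{\nu+1}$ for some number $\lambda$. The value at $y=0$ determines $\lambda$, and comparison of the coefficients of $y^{M-1}$ gives
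\begin{equation}\label{rec}
B_M^\nu-B_{M-1}^{\nu+2}=\lambda=\frac{\Delta_M^{\nu+1}\Delta_{M-1}^{\nu+1}}{\Delta_M^\nu\,\Delta_{M-1}^{\nu+2}} .
\end{equation}

\subsection{Entropy production}

Let $0\le l<N$ and $M=N-l$. Applied to $E_l=\Delta_M^l$ and $F_{l+1}=\Delta_{M-1}^{l+2}$, Eq.~\eqref{DDelta} reads
\begin{align*}
D_-\ln E_l&=\big(l+\tfrac12\big)B_M^l-M\big(N-\tfrac12\big),\\
D_-\ln F_{l+1}&=\big(l+\tfrac12\big)B_{M-1}^{l+2}-(M-1)\big(N+\tfrac12\big).
\end{align*}
The coefficient of $B$ is the same in both lines. For $\nu=l$ the right-hand side of Eq.~\eqref{rec} equals $e^{g_l}$. Subtraction therefore gives
\begin{equation}\label{minus}
D_-\ln\frac{E_l}{F_{l+1}}=\big(l+\tfrac12\big)\big(e^{g_l}-1\big).
\end{equation}

Now apply Eq.~\eqref{minus} to the reflected profile $\theta_0(-x)$. The reflection replaces $b_\nu(x,t)$ by $b_{d-\nu}(-x,t)$. Reversing the order of rows and columns shows that it interchanges $E_l$ and $F_l$. It thus changes the sign of $g_l$, and it interchanges $D_-$ and $D_+$. Hence
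\begin{equation}\label{plus}
D_+\ln\frac{F_l}{E_{l+1}}=\big(l+\tfrac12\big)\big(e^{-g_l}-1\big).
\end{equation}
With $G_l=\ln(F_l/E_l)$, the sum of Eqs.~\eqref{minus} and \eqref{plus} is
\begin{equation}
\partial_t\ln\frac{E_lF_l}{E_{l+1}F_{l+1}}+\partial_x(G_l+G_{l+1})=\frac{2l+1}{t}\,(\cosh g_l-1).
\end{equation}
We sum over $l=0,\dots,N-1$. The first term telescopes to $2N\dot s_{2N}$ by Eq.~\eqref{factor}. Since $g_l=G_l-G_{l+1}$ and $G_N=0$, we have $\sum_l(G_l+G_{l+1})=\sum_l(2l+1)g_l$.

This proves the main result. \emph{For every $N\ge1$, every positive continuously differentiable profile $\theta_0$, and all $x$ and $t>0$,}
\begin{equation}\label{balance}
\dot s_{2N}+\varphi_N'=\sigma_N,
\end{equation}
\emph{where the entropy flux and the entropy production are}
\begin{equation}\label{production}
\varphi_N=\frac1{2N}\sum_{l=0}^{N-1}(2l+1)\,g_l,\qquad
\sigma_N=\frac1{2Nt}\sum_{l=0}^{N-1}(2l+1)(\cosh g_l-1)\ \ge\ 0 .
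\end{equation}
For example, for $N=2$,
\[
e^{g_0}=\frac{b_1(b_1b_3-b_2^2)}{b_2(b_0b_2-b_1^2)},\qquad e^{g_1}=\frac{b_2}{b_1}.
\]

The production vanishes at a point exactly when $E_l=F_l$ for all $l$. Suppose that $b_\nu=b_{d-\nu}$ for $l<\nu<d-l$. After reversal of rows and columns, the matrix of $E_l$ differs from that of $F_l$ only in one corner entry, and $F_l-E_l=(b_{d-l}-b_l)E_{l+1}$. Induction downward from $l=N-1$ shows that $\sigma_N=0$ if and only if $b_\nu=b_{d-\nu}$ for all $\nu$. This condition means
\begin{equation}\label{zero}
\mu_1=\mu_3=\dots=\mu_{2N-1}=0 .
\end{equation}
Reversal of the particle velocities multiplies $\mu_r$ by $(-1)^r$. Thus entropy is produced precisely where the state of the block is not invariant under this reversal.

In both closed systems the flux term integrates to zero, so $\dot S_{2N}=\int\sigma_N\,\dd x\ge0$. If $S_{2N}$ is constant on a time interval, Eq.~\eqref{zero} gives $h\equiv0$ on that interval. The Fourier multiplier of $h$ is $-iJ_1(kt)$, whose zeros are isolated, so $\vartheta\equiv0$. \emph{Hence $S_{2N}(t)$ is strictly increasing for $t\ge0$ unless the profile is uniform.}

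The inequality $S_{2N}(t_2)\ge S_{2N}(t_1)$ for $t_2>t_1>0$ also holds for discontinuous profiles with the same bounds, such as a rectangular pulse. Indeed, smoothing $\theta_0$ by convolution preserves these bounds, and the smoothed $\mu_r$ converge uniformly in $x$ for each $t>0$.

\section{Entropy as a function of temperature and heat flux}\label{sec:two}

\subsection{Classical and extended irreversible thermodynamics}

The first entropy in Eq.~\eqref{sn} is $s_1=\ln T$, the entropy of CIT. For $N=1$ we have $b_0=T-h$ and $b_1=T+h$, so
\begin{equation}\label{N1}
s_2=\tfrac12\ln(T^2-h^2),\qquad
\varphi_1=\tfrac12\ln\frac{T+h}{T-h},\qquad
\sigma_1=\frac{h^2}{t\,(T^2-h^2)} .
\end{equation}
The Gibbs relation of Ref.~\cite{Sokolov} is, in our units, $\dd s=\dd T/T-h\,\dd h/T^2$. It gives a nonnegative production along solutions. However, its mixed derivatives, $0$ and $2h/T^3$, are different, so its integral depends on the path. The exact relation is
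\begin{equation}
\dd s_2=\frac{T\,\dd T-h\,\dd h}{T^2-h^2},
\end{equation}
and the two entropies agree to second order in the perturbation. The EIT entropy is thus an approximation to the Gibbs entropy of one particle and one adjacent bond.

\subsection{Uniqueness}

Let $s(T,h)$ and $\varphi(T,h)$ be twice continuously differentiable for $|h|<T$, with $s$ even in $h$ and $s(T,0)=\ln T$. Suppose that $\dot s+\varphi'\ge0$ for $t>0$ and all smooth positive periodic profiles. We show that $s=s_2$.

By Eq.~\eqref{bhe},
\begin{equation}\label{uniq}
\dot s+\varphi'=(\varphi_T-s_h)\,T'+(\varphi_h-s_T)\,h'-s_h\,h/t .
\end{equation}
At a fixed point $(x,t)$ any smooth positive function $f(v)$ can be produced by a suitable $\theta_0$. Any pair with $|h|<T$ is attained by $f=T(1-\varrho^2)/(1-2\varrho v+\varrho^2)$, where $\varrho=h/T$. Add to this function the term $\varepsilon\cos rp$, with $r\ge2$ and $|\varepsilon|<\min f$. The values of $T$ and $h$ do not change. We have
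\[
T'=-\av{\partial_vf}/t,\qquad h'=-\av{v\,\partial_vf}/t,\qquad \partial_v\cos rp=r\sin rp/\sin p .
\]
The pair $(T',h')$ is therefore shifted by $(-\varepsilon r/t,0)$ for odd $r$ and by $(0,-\varepsilon r/t)$ for even $r$. These shifts can be arbitrarily large and of either sign. Expression \eqref{uniq} stays nonnegative only if $\varphi_T=s_h$ and $\varphi_h=s_T$. Hence $s_{TT}=s_{hh}$, and d'Alembert's formula gives $s=\frac12[\ln(T+h)+\ln(T-h)]$ throughout $|h|<T$.

\section{Arbitrary initial heat perturbation}

Let $Q=\int\vartheta\,\dd x$ be the heat supplied to the system; in the periodic case $Q=0$. We have $\tr\Theta_n=nT$ and $\int(T-T_0)\,\dd x=Q$. Therefore
\begin{equation}\label{R}
R_n(t)\equiv\frac Q{T_0}-S_n(t)=\frac1n\int\tr\psi(\Theta_n/T_0)\,\dd x\ge0,\qquad \psi(y)=y-1-\ln y .
\end{equation}
In this section $n$ and $\theta_0$ are fixed and $t\to\infty$.

The deviations $\delta\mu_r=\mu_r-T_0\delta_{r0}=\av{\vartheta(x-vt)\cos rp}$ are $O(t^{-1/2})$ uniformly in $x$. To see this, split the integral over $v$. The region $|v|>1-1/t$ has weight $O(t^{-1/2})$. On the remaining interval integrate by parts, using the fact that $\vartheta$ has a bounded primitive. This gives a factor $1/t$, multiplied by the maximum and the total variation of $(1-v^2)^{-1/2}\cos rp$. Both are $O(t^{1/2})$.

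Since $\psi(1+y)=\frac12y^2[1+O(y)]$, it follows that, at any amplitude,
\begin{equation}\label{Rquad}
R_n=\frac{1+O(t^{-1/2})}{2T_0^2}\sum_{|r|<n}\Big(1-\frac{|r|}n\Big)\int\delta\mu_r^2\,\dd x .
\end{equation}
By Parseval's identity a Fourier component of $\vartheta$ enters this sum with the weight $K_n(|k|t)$, where
\begin{equation}\label{K}
K_n(z)=\sum_{|r|<n}\Big(1-\frac{|r|}n\Big)J_r^2(z)\le1,\qquad
K_n(z)=\frac1{\pi z}\Big(n+\frac{\epsilon_n}n\sin2z\Big)+O(z^{-2}).
\end{equation}
Here $\epsilon_n=0$ for even $n$ and $\epsilon_n=1$ for odd $n$. We have used $J_r^2(z)=[1+(-1)^r\sin2z]/(\pi z)+O(z^{-2})$ \cite{Watson}, together with
\[
\sum_{|r|<n}(n-|r|)=n^2,\qquad \sum_{|r|<n}(-1)^r(n-|r|)=\Big[\sum_{j=0}^{n-1}(-1)^j\Big]^2=\epsilon_n .
\]

\subsection{Periodic perturbation}

For $\vartheta=\sum_{k\ne0}\vartheta_ke^{ikx}$, Eqs.~\eqref{Rquad} and \eqref{K} give
\begin{equation}\label{per}
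R_n=\frac{L}{2\pi T_0^2\,t}\Big[nA+\frac{\epsilon_n}n\Psi(t)\Big]+O(t^{-3/2}),\qquad
A=\sum_{k\ne0}\frac{|\vartheta_k|^2}{|k|},\quad
\Psi(t)=\sum_{k\ne0}\frac{|\vartheta_k|^2}{|k|}\sin(2|k|t).
\end{equation}
If $\vartheta\not\equiv0$, the function $\Psi$ is continuous, nonconstant, and periodic with period $L/2$. Choose $t_1<t_2$ with $\Psi(t_1)<\Psi(t_2)$, and shift both times by a large multiple $\tau$ of the period. For odd $n$ the difference $R_n(\tau+t_2)-R_n(\tau+t_1)$ is then a positive multiple of $1/\tau$, up to $O(\tau^{-3/2})$. So $S_n$ decreases at arbitrarily late times.

Combined with Sec.~\ref{sec:main}, this gives a complete alternative. \emph{For every nonuniform periodic profile, $S_n$ is nondecreasing if and only if $n$ is even.}

The maximal entropy at given $T$ and $h$ \cite{Miller} is $\ln T+\ln(1-h^2/T^2)=2s_2-s_1$. Its distance from equilibrium, $2R_2-R_1$, contains the term $-\Psi(t)$. The same argument shows that it too decreases at arbitrarily late times for every such profile.

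For $\vartheta=\delta T\cos kx$, expansion of Eq.~\eqref{R} at fixed $t$ gives
\[
S_n(t)-S_n(0)=\frac L4\Big(\frac{\delta T}{T_0}\Big)^2\big[1-K_n(kt)\big]+O(\delta T^3).
\]
With $K_1=J_0^2$ and $K_2=J_0^2+J_1^2$, these are the CIT and EIT formulas of Ref.~\cite{Sokolov}.

\subsection{Localized perturbation}

Let $\hat\vartheta(k)=\int\vartheta e^{-ikx}\dd x$. Equation \eqref{Rquad} becomes
\[
R_{2N}=\frac{1+O(t^{-1/2})}{4\pi T_0^2}\int_{-\infty}^\infty|\hat\vartheta(k)|^2K_{2N}(|k|t)\,\dd k .
\]
The region $|k|<1/t$ contributes $O(1/t)$ because $K_{2N}\le1$. The region $|k|>1$ contributes $O(1/t)$ because $K_{2N}=O(1/t)$ there and $\hat\vartheta$ is square integrable. In the remaining region we substitute $|\hat\vartheta|^2=Q^2+O(|k|)$ and Eq.~\eqref{K}. The integral equals $4NQ^2(\ln t)/(\pi t)+O(1/t)$, so
\begin{equation}\label{loc}
R_{2N}=\frac{NQ^2}{\pi^2T_0^2}\,\frac{\ln t}t+O(1/t).
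\end{equation}
A pulse with $Q\ne0$ thus relaxes more slowly than a periodic profile. The leading term does not depend on its shape.

\section{Calculation of the entropy for long blocks and quantum chains}

\subsection{Long blocks}

The ratio $\det\Theta_{n+1}/\det\Theta_n$ is the conditional variance of one variable given the preceding $n$. It does not increase with $n$, and therefore neither does $s_n$. Szeg\H o's theorem \cite{Grenander} states that $n^{-1}\ln\det\Theta_n\to\av{\ln f}$ for a continuous positive weight $f$. Translation invariance gives
\[
\int\av{\ln(f/T_0)}\,\dd x=\int\ln(\theta_0/T_0)\,\dd x\equiv S(0),
\]
which is the common initial value of all the $S_n$. By dominated convergence and Eqs.~\eqref{per} and \eqref{loc},
\begin{equation}\label{limits}
S_n(t)\ge S_{n+1}(t)\ge S(0),\qquad
\lim_{n\to\infty}S_n(t)=S(0),\qquad
\lim_{t\to\infty}S_{2N}(t)=\frac Q{T_0}.
\end{equation}
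The entropy per particle of very long blocks is conserved. The increase $S_{2N}(t)-S(0)$ is exactly the spatial integral of $s_{2N}-\lim_ns_n$, the information per particle stored in correlations between different blocks. Equation \eqref{balance} shows that its total amount never decreases.

\subsection{Free fermions and bosons}

The profile $\theta_0+\zeta$ with $\zeta\ge0$ is also admissible, and its matrix is $\Theta_n+\zeta I$. Consequently the functional
\begin{equation}\label{SPhi}
\int\big[\tr\Phi(\Theta_{2N})-2N\Phi(T_0)\big]\,\dd x
\end{equation}
is nondecreasing for $\Phi(y)=\ln(y+\zeta)$. It is constant for affine $\Phi$. The representations
\[
(1+y)\ln(1+y)-y\ln y=1+\int_0^1\ln(y+\zeta)\,\dd\zeta,\qquad
-y\ln y=\lim_{Z\to\infty}\Big[\int_0^Z\ln\Big(1+\frac y\zeta\Big)\dd\zeta-y\ln(eZ)\Big]
\]
show that it is nondecreasing for the Bose entropy function and for $-y\ln y$. The limit is uniform on $[\theta_-,\theta_+]$. If $\theta_+<1$, we can apply the last statement to $1-\theta_0$ as well. This covers the Fermi function $\Phi(y)=-y\ln y-(1-y)\ln(1-y)$.

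Now consider fermions or bosons with the Hamiltonian $-\omega_e\sum_j(\hat a_j^\dagger\hat a_{j+1}+\text{h.c.})$ and $\hbar=1$. Let the initial state be a product of one-site thermal states with occupation numbers $\theta_0(x_j)$. The operators $i^{-j}\hat a_j$ obey the same equation as the variables \eqref{xi}. Their correlation matrix is therefore the one calculated in the Appendix, with $\eta=0$. The von Neumann entropy of a block in such a Gaussian state is the trace of the Fermi or Bose function of its correlation matrix (see, e.g., Ref.~\cite{Peschel} for fermions). Hence, in the continuum limit, the spatially integrated von Neumann entropy of blocks of any even length is nondecreasing.

\section{Results}

Table~\ref{table} compares the classical entropies considered above. All entries hold at finite amplitude. Dimensional formulas are recovered by replacing $t$ with $ct$ and $h$ with $h/(\rho k_Bc)$, and multiplying total entropies by $\rho k_B$, where $\rho=1/a$.

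\begin{table}[h]
\caption{Entropies for a nonuniform periodic profile. The last column is the leading distance from the equilibrium value in units of $L/(2\pi T_0^2t)$. The quantities $A$ and $\Psi$ are defined in Eq.~\eqref{per}.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{llll}
Entropy & Formula & Monotonic & Asymptotics\\
\hline
CIT & $\ln T$ & no & $A+\Psi(t)$\\
Maximal at given $T$, $h$ & $\ln T+\ln(1-h^2/T^2)$ & no & $3A-\Psi(t)$\\
One particle, one bond & $\frac12\ln(T^2-h^2)$ & yes & $2A$\\
$N$ particles, $N$ bonds & $(2N)^{-1}\ln\det\Theta_{2N}$ & yes & $2NA$\\
Odd block & $n^{-1}\ln\det\Theta_n$ & no & $nA+\Psi(t)/n$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}

Ballistic heat transport in the harmonic chain obeys an infinite family of exact local entropy inequalities, one for each block of $N$ particles and $N$ bonds. The entropy, its flux, and its production are explicit in terms of the state of the block, and no expansion about equilibrium is involved. The oscillation of the CIT entropy and the growth of the EIT entropy found in Ref.~\cite{Sokolov} are the first two instances of a parity rule that holds for all block lengths.

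The results also explain how an equation invariant under $t\to-t$ can have an $H$ theorem. This substitution multiplies $\mu_r$ by $(-1)^r$ and leaves $\det\Theta_n$ unchanged. Thus $S_{2N}$ is an even function of time. Its minimum is at $t=0$, the instant at which the chain is uncorrelated. The entropy grows away from that instant because correlations spread beyond any fixed block, as Eq.~\eqref{limits} shows.

The monotonicity has been proved after taking the continuum limit at fixed block length, for nearest-neighbor interaction and uncorrelated initial data. It is not claimed at finite lattice spacing. The proof uses the special form of the distribution of group velocities in Eq.~\eqref{Db}, and the corresponding question for general lattices remains open.

\appendix
\section{Covariances of the chain in the continuum limit}

The limit \eqref{Theta} is a special case of known results \cite{Dobrushin}; a short derivation is given for completeness. The equations of motion have the solution \cite{Schroedinger}
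\[
\xi_j(t)=\sum_lJ_{j-l}(z)\,\xi_l(0),\qquad z=2\omega_et=2t/a .
\]
The variables remain jointly Gaussian, with covariances
\begin{equation}\label{Gamma}
\Gamma_{jj'}=\sum_lJ_{j-l}(z)J_{j'-l}(z)\,[1+\eta(-1)^l]\,\theta_0(la/2).
\end{equation}
Graf's addition theorem \cite{Watson} gives, with $r=j'-j$,
\begin{equation}\label{graf}
\sum_lJ_{j-l}(z)J_{j'-l}(z)\,e^{i\kappa l}
=e^{i\kappa(j+j')/2}\,(-i)^rJ_r\Big(2z\sin\frac\kappa2\Big).
\end{equation}

Take a Fourier component $e^{ikx}$ of $\theta_0$, so that $\kappa=ka/2$. Let $a\to0$ with $r$ and $t>0$ fixed and with $x_j-x=O(a)$. Then $2z\sin(\kappa/2)\to kt$, and Eq.~\eqref{graf} tends to $(-i)^rJ_r(kt)e^{ikx}$. This is the contribution of the component to $\mu_r(x,t)$.

The term proportional to $\eta$ is obtained by replacing $\kappa$ with $\kappa+\pi$. Its modulus is at most $|J_r(2z\cos(\kappa/2))|$, which tends to zero because $z\to\infty$.

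Expression \eqref{graf} is bounded by one in modulus. The Fourier series of a periodic $\vartheta$, or the Fourier integral of a localized one, converges absolutely because $\vartheta$ is continuously differentiable. Dominated convergence therefore gives $\Gamma_{jj'}\to\mu_{j-j'}(x,t)$, uniformly in $x$. The limiting matrix is positive definite, so the Gibbs entropy of the block converges as well.

\end{document}
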